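# Non-Malleable Codes for Decision Trees of Nearly Linear Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

We give explicit, unconditional non-malleable codes against tampering in which every bit of the tampered word is computed by its own decision tree of depth $t$. For codeword length $n$ and any $t\le n/\mathrm{polylog}(n)$, the codes carry $k=n/(t\cdot\mathrm{polylog}(n))$ bits, have error $2^{-k}$, and decode deterministically. In particular, they have polynomial rate at depth $n^{1-\delta}$ for every constant $\delta>0$. The best earlier construction, by Ball, Guo and Wichs (CRYPTO 2019), reaches depth $n^{1/4-o(1)}$. Our depth is optimal up to polylogarithmic factors, and a substantially better trade-off between depth and error would imply new lower bounds for data structures.

The construction builds on restrictions with extractable seeds, which Ball, Dachman-Soled, Guo, Malkin and Tan (FOCS 2018) introduced for small-depth circuits. Their analysis treats the tampered seed as leakage, so the encoded seed must be shorter than the data it locates. We allow it to be far longer, and show that error detection then determines the tampered seed after only a few bits of the data have been read.

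## 1 Introduction

No code can correct, or even detect, the errors of a channel that may rewrite the entire codeword. Dziembowski, Pietrzak and Wichs [DPW10] identified a weaker guarantee that can still be met. For a function $f$ from a class $\mathcal F$, consider this experiment:

1. The sender encodes a $k$-bit message $x$ as a random $n$-bit word $y\leftarrow\mathsf{Enc}(x)$.
2. The channel replaces $y$ with $f(y)$.
3. The receiver outputs $\mathsf{Dec}(f(y))$.

The code is *non-malleable* against $\mathcal F$ if the receiver's output can be imitated by a simulator that does not know $x$. The simulator may either say "unchanged" or name a value of its own choosing.

The class must be limited somehow, since a function that can decode can also encode a related message. One of the most basic limits is on access: each output bit may inspect only $t$ input bits, and is otherwise unrestricted. If the inspected positions are fixed in advance, $f$ is *$t$-local*. If they are chosen adaptively, each output bit is a *decision tree* of depth $t$. The adaptive class contains every channel that computes each output bit in time $t$ with random access to the codeword. It is much larger than the local class, because one tree can depend on all $n$ positions as soon as $t$ is about $\log n$.

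A counting argument shows that non-malleable codes exist against depth $(1-\delta)n$ [DPW10, CG16], but it gives no efficient encoder or decoder.

**Prior work on query-bounded tampering.** Ball, Dachman-Soled, Kulkarni and Malkin [BDKM16] constructed explicit codes against $t$-local functions for $t$ as large as $n^{1-\delta}$. Adaptive queries have proved harder. The codes for small-depth circuits in [CL17, BDGMT18] cover trees of depth $O(\log^2 n)$. Ball, Guo and Wichs [BGW19] reached depth $n^{1/4-o(1)}$, and to our knowledge this bound has not been improved. This leaves open whether explicit codes can tolerate as many adaptive queries as non-adaptive ones.

### 1.1 This work: Efficient non-malleable codes for deep decision trees

We show that they can, up to polylogarithmic factors.

**Theorem 1** (Codes for decision trees; informal version). *For every $t\le n/\mathrm{polylog}(n)$ there is an explicit non-malleable code against depth-$t$ decision trees with codeword length $n$, message length $k=n/(t\cdot\mathrm{polylog}(n))$ and error $2^{-k}$. Both algorithms run in time $\mathrm{poly}(n)$, and decoding is deterministic.*

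The table compares this with earlier constructions, omitting polylogarithmic factors.

| Construction | Queries | Largest $t$ | Message length |
|---|---|---|---|
| [BDKM16], randomized decoder | non-adaptive | $n$ | $n/t$ |
| [BDKM16, BDGMT18], deterministic decoder | non-adaptive | $n^{1/2}$ | $n/t^2$ |
| [BGW19] | adaptive | $n^{1/4}$ | $n/t^4$ |
| Theorem 1 | adaptive | $n$ | $n/t$ |

For $t=n^{1-\delta}$ the running time is polynomial in the message length. The same codes also handle trees of unbounded depth and nearly exponential size.

**Theorem 2** (Polynomial rate; informal version). *For every constant $\delta\in(0,1)$ there is an explicit non-malleable code with $n=k^{1/\delta+o(1)}$ and error $\exp(-n^{\Omega(1)})$ against decision trees of depth $n^{1-\delta}$, and more generally against decision trees with at most $2^{n^{1-\delta}}$ leaves.*

**Remark 1** (On the limits of these parameters). Trees of depth $n$ compute every function, so the depth in Theorem 1 is nearly optimal. The error meets a known barrier.

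A *systematic data structure* for $\varphi:\{0,1\}^n\to\{0,1\}^n$ consists of an arbitrary advice map $A:\{0,1\}^n\to\{0,1\}^s$ and, for each advice value $\alpha$, a function $f_\alpha$ whose outputs are depth-$t$ trees. It must satisfy $f_{A(y)}(y)=\varphi(y)$ for all $y$.

Take any explicit code with error $\varepsilon$ against depth $t$. Let $\varphi$ decode, complement the message, and re-encode with fixed coins. Suppose $\varphi$ has such a data structure. For a uniform message, some advice value $\alpha$ occurs with probability at least $2^{-s}$, so $f_\alpha$ complements the message with at least that probability. The simulator does so with probability at most $2^{-k}$. Hence $2^{-s}\le\varepsilon+2^{-k}$, which gives
$$s\ \ge\ \min\{k,\log(1/\varepsilon)\}-1 .$$
As far as we know, no polynomial-time $\varphi$ has been shown to require $st\ge n(\log n)^{\omega(1)}$; see [GM07, Vio19]. Improving $\min\{k,\log(1/\varepsilon)\}$ in Theorem 1 by more than a polylogarithmic factor would give such a function.

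**Remark 2** (On the rate). The barrier above does not limit $k$ alone. Our rate is about $1/t$, whereas non-explicit codes have rate close to $1-t/n$ [CG16]. We do not close this gap.

### 1.2 Our Techniques

We work with non-malleable reductions [ADKO15]. Such a reduction is an encoding under which a rich tampering class behaves like a simpler one. Three reductions take us from deep trees to split-state tampering, for which good codes are known.

All three rest on an idea from [BDGMT18]. The data are placed on the surviving coordinates of a random restriction. The seed that specifies those coordinates is secret-shared and written into the *fixed* coordinates, in a region we call the header. The decoder can read the header and find the data. To an observer with few queries, the survivors remain random.

**Deep Trees to Guarded Shallow Trees.** Hide $m$ data bits at density somewhat below $1/t$. Then a depth-$t$ tree rarely meets a data bit, and the trees become shallow functions of the data.

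The difficulty is the tampered header, which tells the decoder where to look. In [BDGMT18] the simulator learns all of it through leakage, which requires $m$ to exceed the header length. But the header must be longer than $t$, or a single tree could read it. With density $1/t$, this forces $n>t^2$.

We take the header to have nearly linear length, although $m$ may be only polylogarithmic. The decoder rejects unless the header is a codeword of an error-detecting code. We show that after a few data bits are read, almost all the trees producing the tampered header are constant. At most one codeword agrees with those constants. The remaining trees can therefore affect *whether* the decoder accepts, but not *where* it looks. Acceptance is described by a CNF of logarithmic width in the data, which we call a *guard*.

**Guarded Shallow Trees to Leaky Projections.** The trees now have logarithmic depth, so a second restriction of inverse-polylogarithmic density suffices. A switching lemma turns the guard into a short sequence of reads. Under the same restriction, few trees meet two data bits, and the simulator can afford to evaluate all those that do. Each remaining output is a constant or a possibly negated copy of one data bit.

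**Leaky Projections to Split State.** This step is a simple case of the reduction in [BDKM16, BDGMT18]. One state is short and hidden, and the other is long. We include a proof for our variant.

**Remark 3** (Sources of the ingredients). Error correction is already used in [BDKM16] to absorb the few outputs that see hidden bits, together with a randomized check in the decoder. The tension between low sensitivity and code distance also underlies the sampling lower bounds of [LV12, BIL12]. Lemma 9 is a decision-tree relative of the multi-switching lemmas of [IMP12, Hås14]. Lemma 12 follows Razborov's proof [Raz95] of Håstad's switching lemma [Hås86] and its derandomizations [TX13, Kel21]. The main new step is Lemma 8, which applies error detection to the extractable seed itself.

### 1.3 Related Work

Explicit split-state codes were developed in a long line of papers, including [ADL14, ADKO15, Li19]. We use one of them as a black box. Other classes with unconditional codes include affine maps [CL17], small-depth circuits [CL17, BDGMT18, BGW19], and low-degree polynomials over large fields [BCLMT20]. For locality at most a small constant times $\log n$, Gupta, Maji and Wang [GMW19] achieve rate one, which is better than our rate in that range.

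**Randomized and conditional constructions.** Efficient codes against any fixed family $\mathcal F$ can be sampled at random [CG16, FMVW14], at a cost polynomial in $\log|\mathcal F|$. For depth-$t$ trees this cost is exponential in $t$. Codes against powerful polynomial-size circuits are known under cryptographic assumptions [DKP21]. They do not cover our trees, which can have nearly exponential size.

## 2 Preliminaries

### 2.1 Basic Notation

Logarithms are to base two, and $\Delta$ denotes statistical distance. We fix the final codeword length $n\ge 8$ and write
$$w=\lceil\log n\rceil .$$
Every lemma assumes that the words it constructs have length at most $n$. We verify this in Section 3.4.

A random string is *$\sigma$-wise uniform* if any $\sigma$ of its bits are uniform and independent. An algorithm that adaptively reads at most $\sigma$ of its bits has the same view as on a uniform string.

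A *restriction* is a string $\rho\in\{0,1,*\}^N$. If $\rho$ has $m$ stars and $x\in\{0,1\}^m$, then $\rho\circ x$ is obtained by writing $x$ on the stars from left to right. To *probe* $x_i$ is to read it and fix the corresponding star to that value.

Decision trees never query a variable twice on one path. We restrict a tree by deleting the branches that contradict the fixed bits and contracting the queries to those bits. Further probes cannot increase the depth of a restricted tree.

### 2.2 Non-malleable Reductions and Codes

A *coding scheme* consists of a randomized map $\mathsf{Enc}:\{0,1\}^m\to\{0,1\}^N$ and a deterministic map $\mathsf{Dec}:\{0,1\}^N\to\{0,1\}^m\cup\{\bot\}$, with $\mathsf{Dec}(\mathsf{Enc}(x))=x$ always. We allow tampering functions to output $\bot$, and set $\mathsf{Dec}(\bot)=\bot$.

**Definition 3** ([ADKO15]). We write $(\mathcal F\Rightarrow\mathcal G,\varepsilon)$ if there is a polynomial-time coding scheme with the following property. For each $f\in\mathcal F$ there is a random function $g\in\mathcal G$ such that
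$$\Delta\big(\mathsf{Dec}(f(\mathsf{Enc}(x))),\,g(x)\big)\le\varepsilon\qquad\text{for every }x.$$
The scheme is a *non-malleable code* against $\mathcal F$ with error $\varepsilon$ if $\mathcal G$ consists of the identity and the constant functions, including the constant $\bot$.

Reductions compose by concatenating their schemes, and the errors add [ADKO15].

### 2.3 Tampering Function Families

**Definition 4.** We use four families.

- $\mathsf{Forest}_N(t)$ contains the maps $\{0,1\}^N\to\{0,1\}^N$ in which every output bit is a decision tree of depth at most $t$.
- A function in $\mathsf{Leaky}_N(q)$ first runs a decision tree of depth at most $q$ on its input. Each leaf is labelled by $\bot$ or by some $g\in\mathsf{Forest}_N(1)$. The output is $\bot$, or $g$ applied to the input, accordingly.
- A function in $\mathsf{Guarded}_N(q)$ also starts with a tree of depth at most $q$. Each leaf is labelled by $\bot$ or by a pair $(\Phi,g)$. Here $g\in\mathsf{Forest}_N(w)$, and $\Phi$ is a CNF of width at most $w$ with at most $4^w$ clauses. At such a leaf, the output on $y$ is $g(y)$ if $\Phi(y)=1$, and $\bot$ otherwise.
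- $\mathsf{SS}_a$ contains the constant $\bot$ and all maps $(x_L,x_R)\mapsto(f_L(x_L),f_R(x_R))$ with $f_L,f_R:\{0,1\}^a\to\{0,1\}^a$.

**Theorem 5** ([Li19]). *For every sufficiently large $a$ there is a polynomial-time non-malleable code against $\mathsf{SS}_a$ with message length $\Omega(a/\log a)$ and error $2^{-\Omega(a/\log a)}$.*

### 2.4 Pseudorandom Ingredients

#### 2.4.1 Bounded Independence and CNFs

We use the depth-two case of a theorem of Harsha and Srinivasan.

**Theorem 6** ([HS19]). *There is a constant $c_0$ with the following property. If a CNF has at most $M$ clauses, $\eta\le1/2$, and $\sigma\ge(2+\log M)^{c_0}\log(1/\eta)$, then its acceptance probability under any $\sigma$-wise uniform distribution is within $\eta$ of that under the uniform distribution.*

#### 2.4.2 Secret Sharing with Error Detection

**Lemma 7.** *There is a polynomial-time randomized map $\mathsf{Share}_a:\{0,1\}^a\to\{0,1\}^{4aw}$ with the following properties. Call a word* valid *if it is a possible output on some input.*

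1. *For each $x$, the word $\mathsf{Share}_a(x)$ is $a$-wise uniform.*
2. *Distinct valid words differ in more than $2a$ positions.*
3. *Validity can be tested, and $x$ recovered, in polynomial time.*

*Proof.* This is Shamir's scheme [Sha79] in packed form. Since $4aw\le n$, the field $\mathbb F_{2^w}$ has at least $5a$ elements. Choose a random polynomial of degree less than $2a$ whose values at $a$ fixed points are the bits of $x$. Output its values at $4a$ other points, using $w$ bits for each.

Any $a$ of these values are uniform and independent. Two distinct polynomials agree at fewer than $2a$ points. Interpolation gives the third property. ∎

We write $\mathsf{Rec}$ for the recovery map, and let it return the all-zero string on invalid words. Short inputs are padded with zeros before sharing and truncated after recovery.

#### 2.4.3 Restrictions with Extractable Seeds

Figure 1 gives our version of the restrictions of [BDGMT18].

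> **Parameters.** Integers $m$, $B$ and $\sigma$, where $B$ is a power of two and $\sigma\ge m\log B$. A word has length $N=4\sigma w+mB$. It consists of a *header* of $4\sigma w$ bits and a *body* of $m$ blocks of $B$ bits.
>
> **Sampling $\rho\leftarrow\mathcal R(m,B,\sigma)$.**
> 1. Choose $\zeta\in[B]^m$ uniformly. Let $P(\zeta)$ contain position $\zeta_i$ of block $i$, for each $i$.
> 2. Let $v\in\{0,1\}^N$ have header $\mathsf{Share}_\sigma(\zeta)$ and an independent uniform body.
> 3. Obtain $\rho$ from $v$ by placing stars on $P(\zeta)$.
>
> **$\mathsf{Embed}(x)$.** Sample $\rho$ and output $\rho\circ x$.
>
> **$\mathsf{Extract}(y)$.** Apply $\mathsf{Rec}$ to the header of $y$ to obtain $\tilde\zeta$. Output the bits of $y$ on $P(\tilde\zeta)$.

*Figure 1: A restriction with an extractable seed.*

Clearly $\mathsf{Extract}(\mathsf{Embed}(x))=x$. The analysis uses two further facts.

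- **(R1)** For every set $S$ of positions, $\Pr[S\subseteq P(\zeta)]\le B^{-|S|}$.
- **(R2)** Conditioned on any value of $\zeta$, the string $v$ is $\sigma$-wise uniform.

## 3 Non-Malleable Codes for Deep Decision Trees

### 3.1 NM-Reducing Deep Trees to Guarded Shallow Trees

**Lemma 8.** *For all $t\ge1$ and $1\le r\le m$, there is a length $N=O(mtw^2)$ for which*
$$\big(\mathsf{Forest}_N(t)\Rightarrow\mathsf{Guarded}_m(2rw),\ 2\cdot2^{-r}\big).$$

The proof uses a lemma that makes most, or all, of a collection of trees shallow. We will apply it with several choices of parameters.

**Lemma 9.** *Let $T_1,\dots,T_K$ be decision trees of depth at most $t$ on $N$ variables. Let $u,s\ge1$ be integers with $st\le\sigma$, and let $0<\theta\le1$. There is a randomized procedure that is given $\rho$ and probes at most $su$ bits of $x\in\{0,1\}^m$. It either fails or leaves fewer than $\theta K$ of the restricted trees with depth at least $u$. For every $x$, its failure probability over $\rho\leftarrow\mathcal R(m,B,\sigma)$ and its coins is at most*
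$$\left(\frac1\theta\Big(\frac{2et}{uB}\Big)^{u}\right)^{s}.$$

#### 3.1.1 Proof of Lemma 9

We first show that stars are hard to find.

**Claim 10.** *Suppose a deterministic algorithm adaptively reads at most $Q\le\sigma$ entries of $\rho$, each read returning $0$, $1$ or $*$. It finds at least $p$ distinct stars with probability at most $(eQ/(pB))^p$.*

*Proof.* We may assume that no entry is read twice. Once $\zeta$ is fixed, the run is determined by at most $\sigma$ adaptive reads of $v$. By (R2), replacing $v$ with a uniform string independent of $\zeta$ does not change the distribution of the run. Make this replacement and fix $v$.

For each $I\subseteq[Q]$ of size $p$, consider an imaginary run in which the reads numbered by $I$ return $*$ and all other reads return the bit of $v$. Discard $I$ if this run ends too early. Otherwise let $S_I$ be the $p$ positions read at the times in $I$. This set does not depend on $\zeta$.

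If the real run finds its first $p$ stars at the times in $I$, then the two runs agree up to that moment, so $S_I\subseteq P(\zeta)$. By (R1) and a union bound, the probability is at most $\binom QpB^{-p}\le(eQ/(pB))^p$. ∎

The procedure of Lemma 9 works in rounds. In round $i$ it does the following.

1. Call a tree *deep* if it has depth at least $u$ under $\rho$ and the probes made so far. If fewer than $\theta K$ trees are deep, stop.
2. Choose a deep tree $T_{j_i}$ uniformly at random.
3. Take the lexicographically first path of length $u$ from the root of the restricted tree. Let $b_i\in\{0,1\}^u$ be its edge labels. Probe the $u$ variables on this path.

The procedure fails if it completes $s$ rounds.

Fix $x$. For each sequence $\pi=(j_1,b_1,\dots,j_s,b_s)$, define an algorithm $A_\pi$ that reads entries of $\rho$. In its $i$-th round it walks down $T_{j_i}$, reading $\rho$ at each variable it meets.

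- At a fixed entry, it follows the value of that entry.
- At a star found in an earlier round and lying in block $l$, it follows $x_l$.
- At a new star, it follows the next unused bit of $b_i$.

The round ends at a leaf or after $u$ new stars. Thus $A_\pi$ makes at most $st\le\sigma$ reads.

If the procedure fails with choices $\pi$, then $A_\pi$ retraces the chosen paths and finds $su$ distinct stars. For any fixed $\rho$, the procedure makes the choices $\pi$ with probability at most $(\theta K)^{-s}$. There are $(K2^u)^s$ sequences $\pi$. By Claim 10, the failure probability is at most
$$(K2^u)^s\,(\theta K)^{-s}\Big(\frac{e\,st}{su\,B}\Big)^{su}=\left(\frac1\theta\Big(\frac{2et}{uB}\Big)^{u}\right)^{s}.\qquad∎$$

#### 3.1.2 Proof of Lemma 8

Let $B$ be the least power of two that is at least $22wt$, and let $\sigma=mtw$. Then $N=O(mtw^2)$. Since $B\le n$, we have $\sigma\ge m\log B$. Also $\sigma\ge rt$.

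The encoder is $\mathsf{Embed}$. The decoder outputs $\bot$ if the header is invalid, and applies $\mathsf{Extract}$ otherwise.

Fix $f\in\mathsf{Forest}_N(t)$. Its *header trees* are the $4\sigma w$ trees that output the tampered header. Figure 2 defines the simulator.

> Sample $\rho\leftarrow\mathcal R(m,B,\sigma)$ and the coins for Steps 1 and 2. On input $x$:
> 1. Run Lemma 9 on all $N$ trees, with $u=w$, $s=r$ and $\theta=1/N$.
> 2. Separately, starting again from $\rho$, run Lemma 9 on the header trees, with $u=1$, $s=r$ and $\theta=1/(2w)$.
> 3. If either run fails, output $\bot$. Otherwise restrict all trees by $\rho$ and the probes of both runs. Call a header tree *settled* if it now has depth zero.
> 4. If no valid word agrees with all settled trees, output $\bot$. Otherwise let $z$ be such a word.
> 5. If the header trees output $z$ on $x$, output the values of the trees at the positions $P(\mathsf{Rec}(z))$. Otherwise output $\bot$.

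*Figure 2: The simulator for Lemma 8.*

*The simulator is guarded.* With $\rho$ and the coins fixed, Steps 1–4 form a decision tree on $x$ of depth at most $rw+r\le2rw$. After Step 1, every restricted tree has depth less than $w$. The test in Step 5 is a CNF with one clause for each leaf of a header tree whose label disagrees with $z$. It has width at most $w$ and at most $N2^w\le4^w$ clauses. So the simulator belongs to $\mathsf{Guarded}_m(2rw)$.

*The simulation is exact unless a run fails.* Couple the encoder and the simulator by giving them the same $\rho$. After Step 2, fewer than $4\sigma w/(2w)=2\sigma$ header trees are unsettled. By Lemma 7, at most one valid word agrees with all the settled trees.

The actual tampered header agrees with the settled trees. It is therefore valid exactly when $z$ exists and the header equals $z$. In that case the decoder reads the positions $P(\mathsf{Rec}(z))$, as the simulator does. In all other cases both output $\bot$.

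*Failure is rare.* We have $2et/B\le1/(4w)$. By Lemma 9, Step 1 fails with probability at most $(N\cdot4^{-w})^r\le2^{-r}$. Step 2 fails with probability at most $(2w\cdot\frac1{4w})^r=2^{-r}$. ∎

### 3.2 NM-Reducing Guarded Shallow Trees to Leaky Projections

**Lemma 11.** *There is a constant $c_1\ge1$ for which the following holds. Let $B\ge11w^2$ be a power of two, let $r\ge1$, and let $m\ge(q+r)w^{c_1}$. Then there is a length $N\le2mB$ for which*
$$\big(\mathsf{Guarded}_N(q)\Rightarrow\mathsf{Leaky}_m(q'),\ 5\cdot2^{-r}\big),\qquad q'=5q+4r+w+\Big\lfloor\frac{74mw^4}{B}\Big\rfloor .$$

The guard is handled by a switching lemma for the restrictions of Figure 1.

**Lemma 12.** *There is a constant $c_1\ge1$ for which the following holds. Let $\Phi$ be a CNF on $N$ variables of width at most $w$ with at most $4^w$ clauses. Suppose that $1\le r\le n$, $B\ge8w$ and $\sigma\ge rw^{c_1}$. There is a deterministic procedure that is given $\rho$, probes at most $r+w$ bits of $x$, and either fails or returns $\Phi(\rho\circ x)$. For every $x$, it fails with probability at most $3\cdot2^{-r}$ over $\rho\leftarrow\mathcal R(m,B,\sigma)$.*

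#### 3.2.1 Proof of Lemma 12

Put $M=4^w$. Delete tautological clauses and order the others as $C_1,C_2,\dots$. The procedure repeats the following round.

1. Find the first clause not yet satisfied by $\rho$ and the earlier probes. If there is none, return $1$.
2. If this clause has no free variable, return $0$.
3. Probe all its free variables. If at least $r$ probes have now been made in total, fail.

Any returned value is correct, and at most $r+w$ probes are made.

**Witnesses.** Fix $x$. Let $\hat x\in\{0,1\}^N$ equal $x_l$ throughout block $l$, and $0$ on the header. Probing a star then reveals the value of $\hat x$ at that position.

A *witness* is a sequence $W=(j_1,S_1,\dots,j_\ell,S_\ell)$, where the $S_i$ are nonempty, pairwise disjoint, and $S_i$ is a set of variables of $C_{j_i}$. Write $S=\bigcup_iS_i$ and call $|S|$ the *size* of $W$. The *falsifying values* on $S_i$ are those that make the corresponding literals of $C_{j_i}$ false.

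For $v\in\{0,1\}^N$, obtain $v^{W,i}$ from $v$ by writing $\hat x$ on $S_1,\dots,S_{i-1}$ and the falsifying values on $S_i,\dots,S_\ell$. Let $A_W(v)$ be the event that, for every $i$, the first clause falsified by $v^{W,i}$ is $C_{j_i}$.

Suppose the procedure fails. Record the clause chosen and the set probed in each round. This gives a witness $W$ with $\ell\le r$, with size in $[r,r+w)$, and with $S\subseteq P(\zeta)$.

Moreover, $A_W(v)$ holds. The string $v^{W,i}$ extends the partial assignment at the start of round $i$, so it satisfies all clauses before $C_{j_i}$. That partial assignment satisfies no literal of $C_{j_i}$, and the remaining literals are those in $S_i$, which $v^{W,i}$ falsifies.

**Passing to uniform bits.** For $\ell\le r$, the event $A_W$ is a CNF in $v$ with at most $r(M+w)\le16^w$ clauses. Let $p_W$ be its probability for uniform $v$, and put
$$\eta=2^{-r}M^{-(r+w)}/w .$$
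Since $\log(1/\eta)=O(rw^2)$, Theorem 6 applies with error $\eta$ if $c_1$ is a large enough constant. By (R1) and (R2), a witness of size $u$ with $\ell\le r$ satisfies
$$\Pr[S\subseteq P(\zeta)\text{ and }A_W(v)]\le B^{-u}(p_W+\eta).\tag{1}$$

**Counting.** We claim that the sum of $p_W$ over witnesses of size $u$ is at most $(4w)^u$.

Let $A'_W$ be the event that $A_W$ holds and $v$ already has the falsifying values on $S$. Since $A_W$ does not depend on the bits of $v$ in $S$, we have $p_W=2^u\Pr[A'_W]$ for uniform $v$.

Fix $v$, and consider the witnesses of size $u$ for which $A'_W(v)$ holds. For these, $v^{W,1}=v$, so $v$ determines $j_1$. In general, $v$ and $S_1,\dots,S_{i-1}$ determine $v^{W,i}$ and hence $j_i$. Such a witness is therefore specified by listing, for each of its $u$ variables, its place in the current clause and whether it is the last of its round. There are at most $(2w)^u$ such lists. This proves the claim.

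If the clause indices are listed as well, we see that there are at most $(2wM)^u$ witnesses of size $u$ altogether. Summing (1) and using $B\ge8w$ bounds the failure probability by
$$\sum_{u=r}^{r+w-1}\left[\Big(\frac{4w}{B}\Big)^u+\Big(\frac{2wM}{B}\Big)^u\eta\right]\le2\cdot2^{-r}+wM^{r+w}\eta=3\cdot2^{-r}.\qquad∎$$

#### 3.2.2 Proof of Lemma 11

Use $(\mathsf{Embed},\mathsf{Extract})$ with $\sigma=mw$. The header has $4mw^2\le mB$ bits, so $N\le2mB$. Put $r'=q+r$, and take $c_1$ from Lemma 12. The hypothesis on $m$ gives $\sigma\ge r'w^{c_1}\ge r'w$.

Fix $f\in\mathsf{Guarded}_N(q)$. The simulator samples $\rho$. It runs the initial tree of $f$ on $\rho\circ x$, which takes at most $q$ probes. At a leaf labelled $\bot$ it outputs $\bot$. At a leaf $(\Phi,g)$ it runs three procedures, each starting afresh from $\rho$.

1. Lemma 12 for $\Phi$, with parameter $r'$. This takes at most $r'+w$ probes.
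2. Lemma 9 for the header trees of $g$, with $u=1$, $s=r'$ and $\theta=11w/B$. This takes at most $r'$ probes. It leaves fewer than $44mw^3/B$ header trees of positive depth.
3. Lemma 9 for all trees of $g$, with $u=2$, $s=r'$ and $\theta=15w^2/B^2$. This takes at most $2r'$ probes. It leaves fewer than $30mw^2/B$ trees of depth at least two.

If a procedure fails, or if $\Phi(\rho\circ x)=0$, the simulator outputs $\bot$. Otherwise it fully evaluates the exceptional trees left by the second and third procedures. Each costs at most $w$ probes, for a total of at most $74mw^4/B$.

The tampered header is now known, and every other output of $g$ is a tree of depth at most one in $x$. The simulator recovers $\tilde\zeta$ and applies the $m$ trees at the positions $P(\tilde\zeta)$. It has made at most
$$q+4r'+w+\lfloor74mw^4/B\rfloor=q'$$
probes. With $\rho$ and the coins fixed, it therefore belongs to $\mathsf{Leaky}_m(q')$. Unless a procedure fails, it outputs exactly $\mathsf{Extract}(f(\rho\circ x))$.

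For a *fixed* leaf, the three failure probabilities are at most
$$3\cdot2^{-r'},\qquad(2e/11)^{r'}\le2^{-r'},\qquad(e^2/15)^{r'}\le2^{-r'}.$$
The leaf actually reached depends on $\rho$, so we take a union bound over all of the at most $2^q$ leaves. The error is at most $2^q\cdot5\cdot2^{-r'}=5\cdot2^{-r}$. ∎

### 3.3 NM-Reducing Leaky Projections to Split State

**Lemma 13.** *For every even $a$ there is a length $N$, with $a\le N\le2^{14}aw^5$, for which*
$$\big(\mathsf{Leaky}_N(a/2)\Rightarrow\mathsf{SS}_a,\ 2^{-a/2}\big).$$

> Put $m=4aw$, $\sigma=mw$ and $a'=17aw^3$. Let $B$ be the least power of two that is at least $1700w^4$.
>
> **$\mathsf{Enc}(x_L,x_R)$.** Independently sample $L\leftarrow\mathsf{Share}_a(x_L)$, $R\leftarrow\mathsf{Share}_{a'}(x_R)$ and $\rho\leftarrow\mathcal R(m,B,\sigma)$. Output $(\rho\circ L,\ R)$.
>
> **$\mathsf{Dec}(y,\tilde R)$.** Output $\big(\mathsf{Rec}(\mathsf{Extract}(y)),\ \mathsf{Rec}(\tilde R)\big)$.

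*Figure 3: The coding scheme for Lemma 13.*

*Proof.* Use the scheme in Figure 3. The header has $16aw^3$ bits and $R$ has $68aw^4$ bits. Together they have at most $74aw^4$ bits, and the total length is at most $2^{14}aw^5$.

Fix $f\in\mathsf{Leaky}_N(a/2)$. At a leaf not labelled $\bot$, each output reads at most one input position, which we call its *source*. Let $J$ be the set of sources of the tampered header and of $\tilde R$ at this leaf. Then $|J|\le74aw^4$, and (R1) gives
$$\Pr\big[|J\cap P(\zeta)|\ge a/2\big]\le\Big(\frac{2e|J|}{aB}\Big)^{a/2}\le2^{-a}.$$
Call $\rho$ *good* if $|J\cap P(\zeta)|<a/2$ at every such leaf. A union bound shows that $\rho$ is good except with probability $2^{-a/2}$.

Fix a good $\rho$, and consider the following adaptive reads of $L$ and $R$.

1. Run the initial tree of $f$. Stop if its leaf is labelled $\bot$.
2. Read the bits of $L$ at the positions in $J\cap P(\zeta)$.
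3. Read the bits of $R$ that are sources of the tampered header. The header, and hence $\tilde\zeta$, is now known.
4. Read the bits of $R$ that are sources of the $m$ outputs at $P(\tilde\zeta)$.

At most $a$ bits of $L$ are read. At most $a/2+16aw^3+4aw\le a'$ bits of $R$ are read. By Lemma 7, the transcript $\tau$ of these reads has the same distribution for all $(x_L,x_R)$.

Conditioning on $\tau$ fixes some bits of $L$ and some bits of $R$, so the two strings remain independent. Given $\rho$ and $\tau$, the extracted left word depends only on $L$, by Step 4. The word $\tilde R$ depends only on $R$, by Step 2.

The simulator samples $\rho$ and, if $\rho$ is good, samples $\tau$. It outputs the constant $\bot$ if $\rho$ is bad or $\tau$ ends at a $\bot$ leaf. Otherwise, for each possible $x_L$, it samples $L$ from $\mathsf{Share}_a(x_L)$ conditioned on $\tau$, and defines $f_L(x_L)$ as the resulting decoded left message. It defines $f_R$ independently in the same way. For good $\rho$, the pair $(f_L(x_L),f_R(x_R))$ has exactly the distribution of the real experiment. ∎

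### 3.4 Putting It All Together

**Theorem 14.** *There is a constant $c$ such that, for all sufficiently large $n$ and all $1\le t\le n/\log^cn$, there is a non-malleable code against $\mathsf{Forest}_n(t)$ with message length*
$$k=\Big\lfloor\frac{n}{t\log^cn}\Big\rfloor$$
*and error at most $2^{-k}$. Encoding and decoding take time $\mathrm{poly}(n)$, and decoding is deterministic.*

*Proof.* Put
$$c=c_1+22,\qquad a=2\Big\lfloor\frac{n}{tw^{17}}\Big\rfloor,\qquad r=\Big\lfloor\frac{a}{w^{c_1+3}}\Big\rfloor .$$
Since $k\ge1$, we have $r=\Omega(kw^2)$. We choose the lengths from the inside out.

- Lemma 13 gives a length $N_3$ with $a\le N_3\le2^{14}aw^5$.
- Apply Lemma 11 with $m=N_3$, $q=2rw$, and $B$ the least power of two that is at least $2^{23}w^9$. Its hypothesis holds because $(q+r)w^{c_1}\le3a/w^2\le m$. The resulting length is $N_2=O(aw^{14})$. For large $n$,
$$q'\le15rw+\tfrac{74}{512}a\le a/2 .$$
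- Apply Lemma 8 with $m=N_2\ge r$. The resulting length is $N_1=O(atw^{16})=O(n/w)$.

For large $n$ we have $N_3\le N_2\le N_1\le n$, as the lemmas require. They give the chain
$$\mathsf{Forest}_{N_1}(t)\Rightarrow\mathsf{Guarded}_{N_2}(2rw)\Rightarrow\mathsf{Leaky}_{N_3}(a/2)\Rightarrow\mathsf{SS}_a .$$
Composing with Theorem 5 yields a code with message length $\Omega(a/w)\ge k$ and error at most
$$7\cdot2^{-r}+2^{-a/2}+2^{-\Omega(a/w)}\le2^{-k}.$$

To obtain message length exactly $k$, pad messages with zeros and truncate after decoding. This preserves the identity and constant functions. To obtain codeword length exactly $n$, append zeros that the decoder ignores. Substituting these zeros into a tree does not increase its depth. ∎

**Corollary 15.** *The code of Theorem 14 is non-malleable, with error at most $2^{-k}+nS2^{1-t}$, against functions whose output bits are decision trees of any depth with at most $S$ leaves.*

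*Proof.* Substitute the padding zeros into each tree and truncate it at depth $t$. This gives a function in $\mathsf{Forest}_n(t)$. It agrees with the original on a codeword unless some tree reaches an internal node at depth $t$. There are at most $nS$ such nodes.

Fix one of them, and fix the input to the outermost encoder, that of Lemma 8. Let $H$ be the set of $t$ positions on the path to this node, and let $h_i$ of them lie in block $i$. Since $t\le\sigma$, (R2) shows that the node is reached with probability at most
$$\mathbb E_\zeta\big[2^{-t+|H\cap P(\zeta)|}\big]=2^{-t}\prod_i\Big(1+\frac{h_i}{B}\Big)\le2^{-t}e^{t/B}\le2^{1-t}.$$
A union bound completes the proof. ∎

Theorem 14 is the formal version of Theorem 1. Theorem 2 follows from Corollary 15 with $t=2\lceil n^{1-\delta}\rceil$ and $S=2^{n^{1-\delta}}$.

## References

- [ADKO15] D. Aggarwal, Y. Dodis, T. Kazana, M. Obremski. Non-malleable reductions and applications. STOC 2015.
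- [ADL14] D. Aggarwal, Y. Dodis, S. Lovett. Non-malleable codes from additive combinatorics. STOC 2014.
- [BCLMT20] M. Ball, E. Chattopadhyay, J.-J. Liao, T. Malkin, L.-Y. Tan. Non-malleability against polynomial tampering. CRYPTO 2020.
- [BDGMT18] M. Ball, D. Dachman-Soled, S. Guo, T. Malkin, L.-Y. Tan. Non-malleable codes for small-depth circuits. FOCS 2018. arXiv:1802.07673.
- [BDKM16] M. Ball, D. Dachman-Soled, M. Kulkarni, T. Malkin. Non-malleable codes for bounded depth, bounded fan-in circuits. EUROCRYPT 2016.
- [BGW19] M. Ball, S. Guo, D. Wichs. Non-malleable codes for decision trees. CRYPTO 2019.
- [BIL12] C. Beck, R. Impagliazzo, S. Lovett. Large deviation bounds for decision trees and sampling lower bounds for AC⁰-circuits. FOCS 2012.
- [CG16] M. Cheraghchi, V. Guruswami. Capacity of non-malleable codes. IEEE Transactions on Information Theory, 2016.
- [CL17] E. Chattopadhyay, X. Li. Non-malleable codes and extractors for small-depth circuits, and affine functions. STOC 2017.
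- [DKP21] D. Dachman-Soled, I. Komargodski, R. Pass. Non-malleable codes for bounded parallel-time tampering. CRYPTO 2021.
- [DPW10] S. Dziembowski, K. Pietrzak, D. Wichs. Non-malleable codes. ICS 2010.
- [FMVW14] S. Faust, P. Mukherjee, D. Venturi, D. Wichs. Efficient non-malleable codes and key-derivation for poly-size tampering circuits. EUROCRYPT 2014.
- [GM07] A. Gál, P. B. Miltersen. The cell probe complexity of succinct data structures. Theoretical Computer Science, 2007.
- [GMW19] D. Gupta, H. K. Maji, M. Wang. Explicit rate-1 non-malleable codes for local tampering. CRYPTO 2019.
- [Hås86] J. Håstad. Almost optimal lower bounds for small depth circuits. STOC 1986.
- [Hås14] J. Håstad. On the correlation of parity and small-depth circuits. SIAM Journal on Computing, 2014.
- [HS19] P. Harsha, S. Srinivasan. On polynomial approximations to AC⁰. Random Structures & Algorithms, 2019. arXiv:1604.08121.
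- [IMP12] R. Impagliazzo, W. Matthews, R. Paturi. A satisfiability algorithm for AC⁰. SODA 2012.
- [Kel21] Z. Kelley. An improved derandomization of the switching lemma. STOC 2021.
- [Li19] X. Li. Non-malleable extractors and non-malleable codes: Partially optimal constructions. CCC 2019. arXiv:1804.04005.
- [LV12] S. Lovett, E. Viola. Bounded-depth circuits cannot sample good codes. Computational Complexity, 2012.
- [Raz95] A. Razborov. Bounded arithmetic and lower bounds in Boolean complexity. Feasible Mathematics II, 1995.
- [Sha79] A. Shamir. How to share a secret. Communications of the ACM, 1979.
- [TX13] L. Trevisan, T. Xue. A derandomized switching lemma and an improved derandomization of AC⁰. CCC 2013.
- [Vio19] E. Viola. Lower bounds for data structures with space close to maximum imply circuit lower bounds. Theory of Computing, 2019.
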